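\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ShBr}{\mathbf{Br}}
\newcommand{\ShAut}{\mathbf{Aut}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ShHH}{\mathbf{HH}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\Eoh}{\mathrm{E}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
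\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\'Etale twists and the twisted Brauer space\\ without gluing generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Antieau's theorem that the \'etale twists of an associative algebra
are classified, up to derived Morita equivalence, by a twisted Brauer space. The deep input
of the original proof is that the existence of a compact generator is an \'etale local
property. We prove this directly, with no d\'evissage of the cover and no gluing of
generators. We also show that smoothness alone makes the descent spectral sequence converge
completely.

\paragraph{Mathematics Subject Classification 2020} 14F22, 14F08, 18G80, 16E40.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An example}

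Suppose that a $\ZZ$-linear stable $\infty$-category $\cC$ acquires a compact generator $w$
over $S=\ZZ[1/2]\times\ZZ[1/3]$. Why should $\cC$ have one? The underlying object $Uw\in\cC$
would serve if $S$ were finite over $\ZZ$. As things stand, it fails to be compact even for
$\cC=\Mod_\ZZ$. The customary remedy is to modify the two components of $w$ until they agree
over $\ZZ[1/6]$, and then to glue them.

There is another way. Although $S$ is not finite, $S/2$ and $S/3$ are, and this makes $Uw/2$
and $Uw/3$ compact. Let $\cQ\subseteq\cC$ consist of the objects that receive no nonzero map
from a compact object. Orthogonality to $Uw/2$ and $Uw/3$ forces $6$ to be invertible on
$\cQ$. But $S[1/6]$ is finite and free over $\ZZ[1/6]$. As far as $\cQ$ can tell, the cover
is finite, and so $\cQ$ has a compact generator.

Now, $\cQ$ is what remains of $\cC$ once all its compact objects are killed. If no new
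compact objects appear in the process, then $\cQ=0$, and $\cC$ is compactly generated.
Nothing has been glued, and it did not matter that the cover was a Zariski cover. This paper
carries out that argument for an arbitrary \'etale cover.

\subsection{Overview}

Antieau~\cite{antieau} introduced the twisted Brauer space to classify the algebras that are
\'etale locally derived Morita equivalent to a given algebra $A$. Descent theory classifies
the twisted forms of the \emph{category} $\Mod_A$. The difficulty is to show that each of
them is the module category of an \emph{algebra}, that is, that it has a compact generator.

For this,~\cite{antieau} quotes the local-global principle of Antieau and
Gepner~\cite[Section~6]{ag}. That principle follows To\"en's theorem for simplicial
commutative rings~\cite{toen} and Lurie's theorem for sets of
generators~\cite[Theorem~6.1]{dag11}. Its proof treats Zariski, finite flat, and Nisnevich
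covers separately. It combines them using Lurie's form of the Morel--Voevodsky theorem and
the reduction of \'etale descent to Nisnevich and finite \'etale descent. Hall and
Rydh~\cite{hall-rydh} give an axiomatic version based on quasi-finite flat d\'evissage.
These proofs construct compact objects with prescribed supports, and extend compact objects
from open subsets by the localization theorem of Thomason and Neeman~\cite{tt,neeman}.

Here all of that is replaced by two statements about the category $\cQ$ of the example.
\begin{itemize}
    \item It has no nonzero compact object (Proposition~\ref{prop:none}).
    \item If it is nonzero, it has a nonzero compact object (Proposition~\ref{prop:some}).
\end{itemize}
The first comes from the fact that a compact perturbation of a Fredholm map is Fredholm. The
second comes from the fact that an \'etale algebra is generically finite and free.

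The ingredients have a history. The first statement is modeled on Efimov's theorem that a
dualizable extension of compactly generated categories is compactly
generated~\cite[Section~6]{efimov}. That theorem implies it for dualizable $\cC$, and our
use of compact morphisms, a descendant of Thomason's lifting of $x\oplus\Sigma x$, is
borrowed from the same circle of ideas. The closest precedent for the overall strategy is
the work of Stefanich~\cite{stefanich-linear,stefanich-stacks}, who combines Efimov's theorem
with induction over the base to prove compact generation for invertible categories and for
ind-coherent sheaves. Koszul objects are used as in B\"okstedt--Neeman~\cite{bn}, and
Lemma~\ref{lem:retract} is a case of Mathew's descendability
theorem~\cite[Section~3]{mathew}. Our contribution is the direct route from these ideas to
the local-global principle. We prove what we need of each of them, and the theory of
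dualizable categories is not used.

\subsection{The twisted Brauer space}

Let $R$ be a connective commutative ring spectrum, for instance an ordinary commutative
ring, and let $A$ be an associative ($A_\infty$) $R$-algebra. For a commutative $R$-algebra
$S$, put $A_S=S\otimes_RA$. Write $\ShAut_{\Mod_A}$ for the \'etale sheafification of the
presheaf that sends $S$ to the group of isomorphism classes of $S$-linear autoequivalences
of $\Mod_{A_S}$. Write $\ShHH^j_R(A)$ for the sheafification of Hochschild cohomology
$S\mapsto\HH^j_S(A_S)$. The following is~\cite[Theorem~1.1]{antieau}, with the hypothesis of
properness removed from part~(2).

\begin{theorem}\label{thm:main}
The \'etale site of $\Spec R$ carries a pointed sheaf of spaces $\ShBr^A$ with the following
properties.
\begin{enumerate}
    \item[(1)] Its homotopy sheaves are
    \[
        \pi_i^s\ShBr^A\cong\begin{cases}
            0 & i=0,\\
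            \ShAut_{\Mod_A} & i=1,\\
            \ShHH^0_R(A)^\times & i=2,\\
            \ShHH^{2-i}_R(A) & i\geq3.
        \end{cases}
    \]
    \item[(2)] Its Postnikov tower gives a fringed spectral sequence
    \[
        \Eoh_2^{p,q}=\Hoh^p_{\et}(\Spec R,\pi_q^s\ShBr^A)\Rightarrow\pi_{q-p}\ShBr^A(R).
    \]
    The convergence is complete if $A$ is smooth over $R$, and also if $R$ and $A$ are
    ordinary rings.
    \item[(3)] The points of $\ShBr^A(R)$ are, up to equivalence, the categories $\Mod_B$,
    where $B$ is an $R$-algebra \'etale locally derived Morita equivalent to $A$. Two
    algebras give the same element of $\Br^A(R)=\pi_0\ShBr^A(R)$ exactly when their module
    categories are $R$-linearly equivalent.
    \item[(4)] The derived Brauer group $\Br(R)$ acts on $\Br^A(R)$, the class of a derived
    Azumaya algebra $Z$ sending $[B]$ to $[Z\otimes_RB]$.
\end{enumerate}
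\end{theorem}

Parts (1), (3), and (4) are proved in Section~\ref{sec:tbs}, and part (2) in
Section~\ref{sec:ss}. Parts (1) and (4) are formal, and we obtain them as in~\cite{antieau}.
The main argument is in Section~\ref{sec:algebras}.

\section{The twisted Brauer space}\label{sec:tbs}

\subsection{Derived Morita theory and descent}

An \emph{$R$-linear category} is a presentable $\infty$-category that is a module over
$\Mod_R$. These form a symmetric monoidal $\infty$-category $\Cat_R$, whose morphisms are the
$R$-linear functors that preserve colimits. Unadorned tensor products are over $R$, and
$\Map$ is the mapping spectrum. We use four standard facts; see~\cite[Sections~4.8.4, 4.8.5,
and~7.1.2]{ha}, \cite{schwede-shipley}, and~\cite[Section~5.3.5]{htt}.
\begin{enumerate}
    \item[(M1)] For a commutative $R$-algebra $S$, the base change $\cC_S=\Mod_S\otimes\cC$
    is the category of $S$-modules in $\cC$. The forgetful functor $U:\cC_S\to\cC$ is
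    conservative, preserves limits and colimits, and has left adjoint
    $x\mapsto x_S=S\otimes x$.
    \item[(M2)] One has $\Mod_A\otimes\Mod_B\simeq\Mod_{A\otimes B}$. The morphisms
    $\Mod_A\to\Mod_B$ in $\Cat_R$ form the category of $A^{\op}\otimes B$-modules, and the
    identity of $\Mod_A$ corresponds to $A$.
    \item[(M3)] An $R$-linear category with a compact generator is equivalent in $\Cat_R$ to
    $\Mod_B$, where $B$ is the endomorphism $R$-algebra of the generator.
    \item[(M4)] If a set of compact objects generates $\cC$, then the thick subcategory it
    generates contains all compact objects, and every object is a filtered colimit of
    compact ones.
\end{enumerate}

An $R$-module $M$ is flat if $\pi_0M$ is flat over $\pi_0R$ and
$\pi_*M\cong\pi_*R\otimes_{\pi_0R}\pi_0M$. In that case
$\pi_*(N\otimes M)\cong\pi_*N\otimes_{\pi_0R}\pi_0M$ for every $N$. A flat commutative
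$R$-algebra $S$ is \'etale if $\pi_0R\to\pi_0S$ is \'etale, and it is an \emph{\'etale cover}
if this map is also faithfully flat. The \'etale $R$-algebras form the \'etale site of
$\Spec R$, which is equivalent to that of $\Spec\pi_0R$~\cite[Theorem~7.5.0.6]{ha}.

\begin{lemma}\label{lem:retract}
Let $R\to S$ be an \'etale cover. There is a cofiber sequence $M'\to E\to M''$ of
$R$-modules in which $M'$ and $M''$ underlie $S$-modules and $R$ is a retract of $E$.
\end{lemma}

\begin{proof}
Let $N=\cofib(R\to S)$. Faithful flatness makes $N$ flat, with $\pi_0N=\pi_0S/\pi_0R$. This
module is countably presented, because $\pi_0S$ is a finitely presented algebra. So
$N\otimes N$ is also flat with countably presented $\pi_0$.

A countably presented flat module over an ordinary ring has projective dimension at most
one~\cite[Th\'eor\`eme~I.3.2]{lazard}. Choose a free $R$-module $P_0$ and a map
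$P_0\to N\otimes N$ that is surjective on $\pi_0$. Its fiber $P_1$ is flat with projective
$\pi_0$, hence is a retract of a free module~\cite[Proposition~7.2.2.18]{ha}. Both spectra
$\Map(P_i,R)$ are connective, so $\pi_{-2}\Map(N\otimes N,R)=0$.

Let $\iota:I=\Sigma^{-1}N\to R$ be the fiber of $R\to S$. We have shown that
$\iota\otimes\iota:I\otimes I\to R$ is null, so $R$ is a retract of its cofiber $E$. The
factorization $I\otimes I\to I\to R$ gives a cofiber sequence $I\otimes S\to E\to S$.
\end{proof}

In particular, an object $x$ of an $R$-linear category vanishes if $x_S$ does, since then
$M\otimes x\simeq M\otimes_Sx_S=0$ for every $S$-module $M$. The lemma also yields Lurie's
descent theorem~\cite{dag11}, as observed in~\cite[Section~3]{mathew}.

\begin{proposition}\label{prop:descent}
The functor $S\mapsto\Cat_S$ is an \'etale sheaf.
\end{proposition}

\begin{proof}
It preserves finite products, as one sees by splitting along idempotents. It therefore
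suffices~\cite[Proposition~A.3.3.1]{sag} to show that
$\Phi:\Cat_R\to\lim_\Delta\Cat_{S^\bullet}$ is an equivalence for any $R$ and any \'etale
cover $R\to S$, where $S^n=S^{\otimes(n+1)}$.

The right adjoint of $\Phi$ sends a descent datum $\cC^\bullet$ to $\lim_\Delta\cC^\bullet$.
Limits in $\Cat_R$ are computed on underlying categories, so base change preserves them by
(M1). Hence
\[
    (\lim\cC^\bullet)_S\simeq\lim\,(\cC^\bullet)_S\simeq\lim\cC^{\bullet+1}\simeq\cC^0,
\]
the last diagram being split. Thus the counit is an equivalence, and it remains to see that
$\Phi$ is conservative.

Let $G:\cC\to\cC'$ be a morphism with $G_S$ an equivalence. By adjunction,
$\Map(x,M\otimes y)\to\Map(Gx,M\otimes Gy)$ is an equivalence when $M$ is an $S$-module. By
Lemma~\ref{lem:retract} it is one for $M=R$, so $G$ is fully faithful. Its essential image is
thick and contains $M\otimes z$ for every $S$-module $M$ and $z\in\cC'$. By the lemma again,
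it contains $z$.
\end{proof}

\subsection{The definition}

\begin{definition}
Let $\ShBr^A(S)$ be the space of $S$-linear categories $\cC$ such that
$\cC_T\simeq\Mod_{A_T}$ in $\Cat_T$ for some \'etale cover $S\to T$. It is a union of
components of the maximal subgroupoid of $\Cat_S$, and it is pointed by $\Mod_{A_S}$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The defining condition is local, so $\ShBr^A$ is a sheaf by Proposition~\ref{prop:descent}.
Every section is locally equivalent to the basepoint, so $\pi_0^s\ShBr^A$ is trivial. The
space $\Omega\ShBr^A(S)$ consists of the autoequivalences of $\Mod_{A_S}$, which gives
$\pi_1^s$. By (M2), $\Omega^2\ShBr^A(S)$ is the space of automorphisms of the bimodule $A_S$.
This is the union of the invertible components of $\Omega^\infty\HH_S(A_S)$, where
\[
    \HH_S(A_S)=\Map_{A_S^{\op}\otimes_SA_S}(A_S,A_S),\qquad
    \HH^j_S(A_S)=\pi_{-j}\HH_S(A_S).
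\]
Thus $\pi_2\ShBr^A(S)=\HH^0_S(A_S)^\times$, and $\pi_i\ShBr^A(S)=\HH^{2-i}_S(A_S)$ for
$i\geq3$. Now sheafify.
\end{proof}

An autoequivalence of $\Mod_{A_S}$ is given by a bimodule that is compact as a right module,
and these form an essentially small space. Since $\ShBr^A$ is the sheafification of its
basepoint component, it is a sheaf of small spaces. The definition and the proof above apply
equally on the big \'etale site of all connective commutative $R$-algebras. Sections and
cohomology over $R$ depend only on the small site, where we continue to work.

\subsection{Every twist comes from an algebra}\label{sec:algebras}

Fix an \'etale cover $R\to S$ and an $R$-linear category $\cC$ such that $\cC_S$ is compactly
generated. Let $\cD\subseteq\cC$ be the localizing subcategory generated by all compact
objects of $\cC$, and let $\cQ$ be its right orthogonal. The aim is to prove that $\cQ=0$.

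Each $x\in\cC$ lies in a functorial cofiber sequence $d\to x\to Lx$ with $d\in\cD$ and
$Lx\in\cQ$. The functor $L:\cC\to\cQ$ is left adjoint to the inclusion, and its kernel is
$\cD$. The sequence shows that a map killed by $L$ factors through an object of $\cD$.

Being right orthogonal to a set of compact objects, $\cQ$ is closed under limits and colimits
in $\cC$. It is therefore an $R$-linear category, and $\cQ_S=U^{-1}(\cQ)$ is closed under
limits and colimits in $\cC_S$. The left adjoint of $\cQ_S\subseteq\cC_S$ then carries
compact generators to compact generators. So $\cQ_S$ is compactly generated.

For a filtered diagram $z=(z_j)$ in $\cC$ with colimit zero, define an exact contravariant
functor
\[
    T_z(x)=\colim_j\Map(x,z_j).
\]
Call a map $e$ \emph{compact} if $\pi_*T_z(e)=0$ for every such $z$. The composite of a
compact map with any map, on either side, is compact.

\begin{lemma}\label{lem:fredholm}
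Let $e:x\to y$ be a compact map.
\begin{enumerate}
    \item[(a)] If $y$ is a filtered colimit of objects $y_j$, then $e$ factors through some
    $y_j$.
    \item[(b)] If $u:x\to y$ has compact cofiber, then so does $u-e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $z_j=\cofib(y_j\to y)$. The maps $y\to z_j$ define a class in $\pi_0T_z(y)$,
which $e$ kills. So some composite $x\to y\to z_j$ is null.

For an arbitrary filtered diagram $(y_j)$ and the corresponding $z$, the spectrum $T_z(c)$ is
the cofiber of $\colim\Map(c,y_j)\to\Map(c,\colim y_j)$. So an object is compact exactly when
every $T_z$ kills it, and a map has compact cofiber exactly when every $\pi_*T_z$ inverts it.
Since $\pi_*T_z(u-e)=\pi_*T_z(u)$, this proves (b).
\end{proof}

\begin{lemma}\label{lem:approx}
Let $b\in\cC$ be such that $Lb$ is compact in $\cQ$. Then $b$ is the target of a compact map
that $L$ inverts.
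\end{lemma}

\begin{proof}
Write $b_S$ as a filtered colimit of compact objects $w_i$ of $\cC_S$. The objects
$y_i=U\cofib(w_i\to b_S)$ have colimit zero, and by adjunction they receive compatible maps
from $b$. As $Lb$ is compact and $\colim Ly_i=0$, one of the maps $b\to y_i$ is killed by
$L$. It therefore factors through some $d\in\cD$. Let $b'$ be the fiber of $b\to d$. Then $L$
inverts $b'\to b$. Since $b'\to y_i$ is null, $b'_S\to b_S$ factors through $w_i$.

Repeat the construction with $b'$ in place of $b$. This gives maps $b''\to b'\to b$, each
inverted by $L$ and each factoring through a compact object after base change to $S$. We
claim that their composite is compact.

Let $z$ be a filtered diagram with colimit zero. If $M$ is an $S$-module, then
\[
    T_{M\otimes z}(x)\simeq\colim_j\Map_{\cC_S}(x_S,M\otimes z_j),
\]
and the right side vanishes when $x_S$ is replaced by a compact object. So both maps induce
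zero on $\pi_*T_{M\otimes z}$. Take $M'\to E\to M''$ as in Lemma~\ref{lem:retract}. A class
in $\pi_*T_{E\otimes z}(b)$, once restricted to $b'$, has zero image in
$\pi_*T_{M''\otimes z}(b')$. It thus comes from $\pi_*T_{M'\otimes z}(b')$, and so vanishes
on $b''$. As $T_z$ is a retract of $T_{E\otimes z}$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:none}
Every compact object of $\cQ$ is zero.
\end{proposition}

\begin{proof}
Let $q$ be compact in $\cQ$. Lemma~\ref{lem:approx} provides compact maps
\[
    b_2\xrightarrow{\ \psi\ }b_1\xrightarrow{\ \phi\ }q
\]
in $\cC$, both inverted by $L$. The fiber of $\phi\psi$ lies in $\cD$, so it is a filtered
colimit of compact objects $a_j$ of $\cC$. Put $y_j=\cofib(a_j\to b_2)$. Then
$q\simeq\colim y_j$, and $\phi\psi$ factors as
\[
    b_2\xrightarrow{\ u_j\ }y_j\xrightarrow{\ v_j\ }q.
\]
The map $u_j$ has compact cofiber. So $L$ inverts $u_j$, and hence also $v_j$.

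By Lemma~\ref{lem:fredholm}(a), $\phi=v_jh$ for some $j$ and some $h:b_1\to y_j$. Consider
\[
    \delta=u_j-h\psi:b_2\to y_j.
\]
We have $v_j\delta=0$, so $L\delta=0$. But $h\psi$ is compact, so $\delta$ has compact
cofiber by Lemma~\ref{lem:fredholm}(b), and $L\delta$ is an equivalence. Therefore
$q\simeq Lb_2=0$.
\end{proof}

\begin{proposition}\label{prop:some}
If $\cQ\neq0$, then $\cQ$ has a nonzero compact object.
\end{proposition}

\begin{proof}
Write $\pi_0S=\pi_0R\otimes_{R_0}S_0$, where $R_0\subseteq\pi_0R$ is a finitely generated
subring and $S_0$ is \'etale over $R_0$~\cite[Tag~00U2]{stacks}. To a sequence
$f_1,\dots,f_n$ in $R_0$ attach the ideal $J=(f_1,\dots,f_n)\subseteq R_0$ and the perfect
$R$-module
\[
    K=R/f_1\otimes\cdots\otimes R/f_n,\qquad R/f=\cofib(f:R\to R).
\]
Multiplication by $f^2$ is null on $R/f$, so a power of $J$ annihilates $\pi_*K$. Among the
sequences for which $K\otimes-$ is nonzero on $\cQ$, choose one with $J$ maximal. This is
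possible because the empty sequence qualifies and $R_0$ is noetherian. As $K\neq0$, the ideal
$J$ is proper.

Let $\mathfrak p$ be a prime minimal over $J$. The algebra $(S_0/JS_0)_{\mathfrak p}$ is
\'etale over the artinian local ring $(R_0/J)_{\mathfrak p}$, so it is finite and free.
Choose $s_1,\dots,s_r\in S_0$ mapping to a basis. For a suitable $f\notin\mathfrak p$ they
give an isomorphism
\begin{equation}\label{eq:free}
    (R_0/J)[1/f]^{\oplus r}\xrightarrow{\ \cong\ }(S_0/JS_0)[1/f].
\end{equation}
Indeed, one need only kill a finitely generated kernel and bring finitely many elements into
the image, namely $1$, the products $s_is_j$, and a set of algebra generators.

Let $\alpha:R^{\oplus r}\to S$ be the map defined by the $s_i$. By flatness,
$K[1/f]\otimes\alpha$ induces on homotopy groups the map
\[
    V^{\oplus r}\to V\otimes_{R_0}S_0,\qquad V=\pi_*K[1/f].
\]
Both sides are exact functors of the $R_0[1/f]$-module $V$, and by~\eqref{eq:free} the map is
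bijective when $JV=0$. It is therefore bijective when a power of $J$ annihilates $V$. So
$K[1/f]\otimes\alpha$ is an equivalence.

By maximality of $J$, we have $K\otimes R/f\otimes z=0$ for every $z\in\cQ$. This says that
$K\otimes z\simeq K[1/f]\otimes z$. Hence $\alpha$ induces a natural equivalence
\begin{equation}\label{eq:finite}
    K^{\oplus r}\otimes z\simeq K\otimes S\otimes z\qquad(z\in\cQ).
\end{equation}

Let $G=K\otimes U(-):\cQ_S\to\cQ$. It preserves colimits; let $H$ be its right adjoint.
Passing to right adjoints in~\eqref{eq:finite} gives $UH\simeq(K^\vee)^{\oplus r}\otimes-$,
which preserves colimits. As $U$ is conservative and preserves colimits, $H$ preserves them
too. So $G$ preserves compact objects. Finally $G\neq0$, because
$G(z_S)\simeq U(K\otimes z)_S$ is nonzero whenever $K\otimes z$ is. Since $\cQ_S$ is
compactly generated, $G$ is nonzero on some compact object.
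\end{proof}

\begin{theorem}\label{thm:generator}
Let $R\to S$ be an \'etale cover and $\cC$ an $R$-linear category. If $\cC_S$ has a compact
generator, then so does $\cC$.
\end{theorem}

\begin{proof}
The two propositions give $\cQ=0$, so $\cC$ is compactly generated. By (M1), the objects
$c_S$ with $c\in\cC$ compact are compact and generate $\cC_S$. By (M4), a compact generator
of $\cC_S$ lies in the thick subcategory generated by finitely many of them. Taking a direct
sum, we find a compact $c$ such that $c_S$ generates $\cC_S$.

Suppose that $\Map(c,z)=0$. The $R$-modules $M$ with $\Map(c,M\otimes z)=0$ form a localizing
subcategory containing $R$, so $S$ is among them. Thus $\Map(c_S,z_S)=0$. It follows that
$z_S=0$, and so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By definition, $\Mod_B$ is a point of $\ShBr^A(R)$ exactly when $B$ is \'etale locally
derived Morita equivalent to $A$, and paths are $R$-linear equivalences. If $\cC$ is any
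point, then $\cC_S\simeq\Mod_{A_S}$ for some \'etale cover $R\to S$.
Theorem~\ref{thm:generator} and (M3) give $\cC\simeq\Mod_B$ for some $R$-algebra $B$.
\end{proof}

\begin{remark}
In~\cite{antieau} the categories in $\ShBr^A$ are also required to satisfy \'etale
hyperdescent. Module categories do, so part (3) shows that the two definitions agree.
\end{remark}

\subsection{The action of the Brauer group}

As in~\cite[Sections~1.2 and~2.2]{antieau}, the derived Brauer group $\Br(R)$ consists of the
derived Morita classes of the algebras that are \'etale locally derived Morita equivalent to
$R$, the derived Azumaya algebras. By part (3), it is $\pi_0\ShBr^R(R)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Base change of linear categories is symmetric monoidal, and any two \'etale covers have a
common refinement. So the tensor product makes $\ShBr^R$ a sheaf of commutative monoids
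acting on $\ShBr^A$. Multiplication by a section of $\ShBr^R$ is locally homotopic to the
identity of $\ShBr^R$, and is therefore an equivalence. Hence $\Br(R)$ is a group. The
formula for the action is (M2).
\end{proof}

\begin{remark}
One may instead define $Z$ to be Azumaya when it is a compact generator of $\Mod_R$ and
$Z\otimes Z^{\op}\to\mathrm{End}_R(Z)$ is an equivalence. Every such algebra is \'etale
locally derived Morita equivalent to $R$~\cite[Theorem~5.11]{ag}, so part (4) applies to it.
This comparison of definitions is not used in any proof here.
\end{remark}

\section{The descent spectral sequence}\label{sec:ss}

\subsection{Fringed spectral sequences}

Write $F=\ShBr^A$. Let $F_n$ be its $n$-truncation as a sheaf, that is, the sheafification of
$S\mapsto\tau_{\leq n}(F(S))$. The spaces $F_n(R)$ form a pointed tower under $F(R)$, with
$F_0(R)$ contractible. For $q\geq1$, the fiber of $F_q\to F_{q-1}$ at the basepoint is the
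Eilenberg--MacLane sheaf $K(\pi_q^sF,q)$, and
\[
    \pi_{q-p}\bigl(K(\pi_q^sF,q)(R)\bigr)=\Hoh^p_{\et}(\Spec R,\pi_q^sF)
    \qquad(0\leq p\leq q)
\]
by~\cite[Section~7.2.2]{htt}. The Bousfield--Kan spectral sequence of this
tower~\cite[Section~IX.4]{bk}, indexed to start at $\Eoh_2$, is the one in
Theorem~\ref{thm:main}(2). Its terms with $p=q$ are pointed sets, and $d_r$ has bidegree
$(r,r-1)$.

For general $A$ the abutment is conditional, as in~\cite{antieau}. \emph{Complete
convergence}~\cite[Section~IX.5]{bk} means that $F(R)\simeq\lim F_n(R)$, and that for
$i\geq1$ one has $\pi_iF(R)\cong\lim\pi_iF_n(R)$, with the $\Eoh_\infty^{q-i,q}$ as the graded
pieces of the filtration by the kernels of $\pi_iF(R)\to\pi_iF_n(R)$.

All of this holds if
\begin{equation}\label{eq:postnikov}
    \tau_{\leq n}(F(R))\xrightarrow{\ \simeq\ }F_n(R)\qquad\text{for all }n\geq2.
\end{equation}
Indeed, for each $i\geq0$ the tower $\pi_iF_n(R)$ is then constant, with value $\pi_iF(R)$,
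from $n=\max(i,2)$ on. In particular, a class that lifts through every finite stage comes
from $F(R)$.

\subsection{Convergence}

The two cases of the theorem have a common explanation. For $A=R$ it is the one behind the
computation of the Brauer space in~\cite[Section~7]{ag}.

\begin{proposition}\label{prop:convergence}
Suppose that $\pi_0S\otimes_{\pi_0R}\HH^j_R(A)\to\HH^j_S(A_S)$ is bijective for all $j<0$ and
all \'etale $R$-algebras $S$. Then~\eqref{eq:postnikov} holds.
\end{proposition}

\begin{proof}
The hypothesis says that, for $n\geq3$, the presheaf $S\mapsto\pi_nF(S)$ is already a sheaf,
and a quasi-coherent one. The action of $\pi_1F(S)$ on it is $\pi_0S$-linear, since it is
induced by conjugating natural transformations of the identity by $S$-linear
autoequivalences.

Let $n\geq3$ and $\xi\in F_{n-1}(S)$. The fiber of $F_n\to F_{n-1}$ over $\xi$ is an
$n$-gerbe on $\Spec S$. Its band $\mathcal A$ is glued from copies of $\pi_n^sF$ by the
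action of $\pi_1^sF$. So $\mathcal A$ is quasi-coherent, and
$\Hoh^p_{\et}(\Spec S,\mathcal A)=0$ for $p>0$. The $n$-gerbes banded by $\mathcal A$ are
classified by $\Hoh^{n+1}_{\et}(\Spec S,\mathcal A)$~\cite[Corollary~7.2.2.27]{htt}. Hence
the gerbe is trivial, and its space of sections is $K(\mathcal A(S),n)$.

Thus every fiber of $F_n(S)\to F_{n-1}(S)$ is $(n-1)$-connected. Setting
$\widehat F=\lim F_n$, we obtain
\[
    \tau_{\leq n}(\widehat F(S))\simeq F_n(S)\qquad(n\geq2).
\]

It remains to show that $F\to\widehat F$ is an equivalence. By the case $n=2$, it is an
isomorphism on $\pi_i^s$ for $i\leq2$. For $i\geq3$,
\[
    \pi_i\widehat F(S)=\pi_iF_i(S)=(\pi_i^sF)(S)=\pi_iF(S),
\]
so $\Omega^3F\simeq\Omega^3\widehat F$. Let $P$ be the fiber of $F\to\widehat F$ at the
basepoint. Then $\Omega^3P$ is contractible, and the long exact sequence of homotopy sheaves
shows that $\Omega^2P$, $\Omega P$, and $P$ are connected. A pointed connected sheaf with
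contractible loop sheaf is contractible~\cite[Lemma~7.2.2.11]{htt}. Applying this three
times shows that $P$ is contractible. Since $\widehat F$ is connected, each of its sections
is locally the basepoint. So every fiber of $F\to\widehat F$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We check the hypothesis of Proposition~\ref{prop:convergence}. If $A$ is smooth, that is,
compact as an $A^{\op}\otimes A$-module, then
\[
    \HH_S(A_S)\simeq\Map_{A^{\op}\otimes A}(A,S\otimes A)\simeq S\otimes\HH_R(A),
\]
and the hypothesis follows from the flatness of $S$.

If $R$ and $A$ are ordinary rings, then flatness makes $A_S$ a discrete module over the
connective ring spectrum $A_S^{\op}\otimes_SA_S$. Its space of endomorphisms is therefore
discrete, and $\HH^j_S(A_S)=0$ for all $j<0$.
\end{proof}

\begin{remark}
For smooth and proper $A$, the 2012 version of~\cite{antieau} argues from a vanishing range
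for Hochschild cohomology. The negative degrees, which are the ones that occur in the
spectral sequence, need not vanish. When $R=A$ is the sphere spectrum, they are the stable
homotopy groups of spheres. This is why the proof above uses quasi-coherence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{antieau}
B.~Antieau, \emph{\'Etale twists in noncommutative algebraic geometry and the twisted Brauer
space}, arXiv:1211.6161 (2012).

\bibitem{ag}
B.~Antieau and D.~Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic
geometry}, Geom. Topol. \textbf{18} (2014), 1149--1244.

\bibitem{bn}
M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories}, Compositio
Math. \textbf{86} (1993), 209--234.

\bibitem{bk}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture
Notes in Math., vol.~304, Springer, 1972.

\bibitem{efimov}
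A.~I. Efimov, \emph{K-theory and localizing invariants of large categories},
arXiv:2405.12169. (The extension theorem is Proposition~3.3 in earlier versions.)

\bibitem{hall-rydh}
J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compositio Math.
\textbf{153} (2017), 2318--2367.

\bibitem{lazard}
D.~Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97} (1969),
81--128.

\bibitem{htt}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol.~170, Princeton University
Press, 2009.

\bibitem{dag11}
J.~Lurie, \emph{Derived algebraic geometry XI: descent theorems}, 2011.

\bibitem{ha}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{sag}
J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{mathew}
A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291}
(2016), 403--541.

\bibitem{neeman}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason,
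Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem{schwede-shipley}
S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules},
Topology \textbf{42} (2003), 103--153.

\bibitem{stacks}
The Stacks Project Authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\bibitem{stefanich-linear}
G.~Stefanich, \emph{Classification of fully dualizable linear categories}, arXiv:2307.16337.

\bibitem{stefanich-stacks}
G.~Stefanich, \emph{Dualizability of derived categories of algebraic stacks},
arXiv:2509.14231.

\bibitem{tt}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived
categories}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 247--435.

\bibitem{toen}
B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories},
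Invent. Math. \textbf{189} (2012), 581--652.

\end{thebibliography}
\end{document}
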